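\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=.8in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rd}{rd}

\begin{document}
\title{\bf Sharp Thresholds for Permutation and Orthogonal Group Synchronization via Spectral Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In permutation synchronization, $n$ unknown permutations of $d$ objects must be recovered from their pairwise ratios. Each ratio is kept with probability $p$ and is otherwise replaced by a uniform permutation. Ling showed that rounding the top eigenvectors of the data matrix is exact when $np^2\ge C\log(nd)$, and left the critical threshold open. We prove that spectral rounding with an averaged anchor is exact when
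\[
np^2\ge(1+\eps)\Big(1+\frac{2\log n}{d-1}\Big),
\]
with no restriction on $d$. The original algorithm has the same guarantee, except that we lose a constant factor when $d\asymp\log n$. The threshold is sharp. Below it, rounding fails for every anchor if $d=n^{o(1)}$, and for larger $d$ the nontrivial eigenvectors are asymptotically orthogonal to the signal. For orthogonal synchronization with Gaussian noise and $d=o(\log n)$, we find the exact limit of the largest blockwise error.
\end{abstract}

\section{Introduction}
Group synchronization is the problem of estimating matrices $G_1,\dots,G_n$ in a group from noisy copies of the products $G_iG_j^\top$. We consider two groups.

\paragraph{Permutation group synchronization:} Here $G_i$ lies in the group $\Pi_d$ of $d\times d$ permutation matrices. The task is to match $d$ features consistently across $n$ images when most pairwise matchings are wrong~\cite{PKS13}.

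\paragraph{Orthogonal group synchronization:} Here $G_i\in\mathrm O(d)$, as in the estimation of rotations.

\medskip
A spectral method computes the top $d$ eigenvectors of the matrix of measurements and rounds them block by block. Ling~\cite{L22} bounded the error of every block, observed abrupt transitions in experiments, and left their location as an open problem. We address two questions.
\begin{center}
\emph{At which noise level does spectral rounding stop being exact?}\\
\emph{How does this level depend on $d$?}
\end{center}

\subsection{Related works and our contribution}
Under uniform corruption, the guarantee of~\cite{L22} is $np^2\ge C\log(nd)$; see also~\cite{BGHH18}. Huroyan and Lerman~\cite{HL26} recently showed that a spectral start followed by projected power iterations is exact if $d=o(np^2)$ and $\min\{dnp^2,np\}\ge C\log n$. They also allow missing measurements, which we do not. Both guarantees need $np^2\to\infty$, and both deteriorate for large $d$. For $d=2$, the information-theoretic threshold is $np^2=2\log n$~\cite{ABBS14}, and sharp spectral results for binary labels go back to~\cite{AFWZ20}. Information-theoretic limits for larger groups are studied in~\cite{CSG16}.

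Under additive Gaussian noise, Nguyen and Zhang~\cite{NZ23} obtained the optimal error exponent for permutations when the signal-to-noise ratio is large compared with $d^3$. The idea of replacing one anchor block by an average is theirs, although our average is different. For a fixed group, Romanov and Gavish~\cite{RG20} located the onset of correlation between eigenvectors and signal at $np^2=1$. Chen and Kunisky~\cite{CK25} proved Gaussian behaviour for averages over eigenvector entries in rank-one models, and deduced error rates for cyclic groups. For $\mathrm O(d)$, the sharp mean squared error is in~\cite{Z22}, and a blockwise expansion at high signal-to-noise ratio is in~\cite{ZL24}.

We find the threshold with its constant. It decreases with $d$, and for $d\gg\log n$ exact recovery begins as soon as the eigenvectors correlate with the signal. At that point the noise in each block is larger than the signal in operator norm, so a perturbation bound cannot explain why rounding works. We describe the law of the blocks instead, including their tails.

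\subsection{Organization}
Section~\ref{s:prelim} defines the models and algorithms. Section~\ref{s:main} states the results and Section~\ref{s:proof} proves them. The quoted tools are stated in the appendix.

\subsection{Notation}
We let $n\to\infty$, allow $d\ge2$ and $p$ to depend arbitrarily on $n$, and pass to subsequences to separate cases. We call $d$ \emph{moderate} if $\log d=n^{o(1)}$. An event holds w.h.p.\ if it has probability $1-o(1)$, and w.o.p.\ if it has probability $1-O(n^{-k})$ for every fixed $k$. We write $X\prec y$, or $X=O_\prec(y)$, if for every fixed $c>0$ we have $\|X\|\le n^cy$ w.o.p., uniformly in all indices.

The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Matrix error terms are measured in operator norm. With $\sigma_k$ the $k$th singular value, $\|X\|_{(2)}^2=\sigma_1^2+\sigma_2^2$. For a column of blocks, $\|M\|_\infty=\max_j\|M_j\|$. Finally, $\PP(X)$ is an orthogonal polar factor of $X$.

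\section{Preliminaries}\label{s:prelim}
Let $G$ be the column of the blocks $G_i$. The data form a symmetric matrix $A_G=[G_{ij}]$. In the permutation model, $G_{ii}=I$ and
\begin{equation}\tag{PM}\label{pm}
G_{ij}=X_{ij}G_iG_j^\top+(1-X_{ij})P_{ij},\qquad i<j,
\end{equation}
where the $X_{ij}$ are Bernoulli$(p)$, the $P_{ij}$ are uniform on $\Pi_d$, and all are independent. We put $X_{ji}=X_{ij}$ and $P_{ji}=P_{ij}^\top$. In the orthogonal model,
\begin{equation}\tag{OD}\label{od}
A_G=GG^\top+\sigma W,
\end{equation}
where $W$ is a GOE matrix with off-diagonal variance one.

Let $\Phi$ consist of the top $d$ eigenvectors of $A_G$, with $\Phi^\top\Phi=nI$ and blocks $\Phi_i$. Let $\rd(X)$ be a maximizer of $\langle P,X\rangle$ over $P\in\Pi_d$. The first algorithm below is that of~\cite{L22}, up to transposition. The second rounds the same eigenvectors once more.

\medskip\noindent
{\bf Algorithm 1.} Output $\widehat G_i=\rd\big(\PP(\Phi_i)\PP(\Phi_1)^\top\big)$.

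\smallskip\noindent
{\bf Algorithm 2.} Run Algorithm 1, form the anchor $B=\frac1n\sum_j\Phi_j^\top\widehat G_j$, and output $\rd(\Phi_iB)$.

\medskip
An algorithm is \emph{exact} if its $i$th output is $G_iG_1^\top$ for every $i$. A tie in the last rounding counts as a failure.

\section{Main theorem}\label{s:main}
\subsection{Main results}
Define
\[
p_*=\sqrt{\frac1n\Big(1+\frac{2\log n}{d-1}\Big)}.
\]

\begin{theorem}[Threshold for permutation synchronization]\label{t:main}
Consider \eqref{pm} and fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $d$ be arbitrary and $p\ge(1+\eps)p_*$. Then Algorithm 2 is exact w.h.p. So is Algorithm 1 if $d/\log n$ tends to $0$ or to $\infty$.
\item[(b)] Let $d=n^{o(1)}$ and $p\le(1-\eps)p_*$. Then w.h.p.\ there is no $B\in\RR^{d\times d}$ such that every $\Phi_iB$ rounds uniquely to $G_i$. The same holds for $\PP(\Phi_i)B$. In particular, both algorithms fail.
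\item[(c)] Let $d$ be arbitrary and $p\sqrt n\to\theta\in[0,\infty]$. Apart from one trivial singular value equal to $1$, all singular values of $G^\top\Phi/n$ converge uniformly in probability to $\sqrt{(1-\theta^{-2})_+}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Error probability of Algorithm 1]\label{t:rate}
For each $\eps\in(0,1)$ there are $C,c>0$ such that, for large $n$, all $d\ge2$ and all $p$ with $np^2\ge1+\eps$,
\[
\Pr\big(\widehat G_i\ne G_iG_1^\top\big)\le Ce^{-c\,dnp^2}+n^{-10}.
\]
Hence Algorithm 1 is exact w.h.p.\ if $np^2\ge\max\{1+\eps,\ C_\eps d^{-1}\log n\}$.
\end{theorem}

\begin{remark}\label{r:open}
Two points remain open. For $d\asymp\log n$, we determine the threshold of Algorithm 1 only up to a constant factor. For $d\ge n^c$ and $p\le(1-\eps)p_*$, we prove asymptotic orthogonality in (c), but not the failure of the rounding itself.
\end{remark}

The value $p_*$ is the threshold of spectral rounding, not of all estimators. Returning to the data gives a better condition.

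\begin{corollary}\label{c:vote}
If $np^2\ge(1+\eps)\max\{1,\ 4\log n/d!\}$, then $O_\eps(1)$ runs of Algorithm 1 followed by a plurality vote are exact w.h.p.
\end{corollary}

\begin{theorem}[Exact error for orthogonal synchronization]\label{t:od}
Consider \eqref{od} with $2\le d=o(\log n)$ and $\sigma=s\sqrt{n/(2\log n)}$, where $s>0$ is fixed. Then, in probability,
\[
\max_{i,j}\big\|\PP(\Phi_i)\PP(\Phi_j)^\top-G_iG_j^\top\big\|\longrightarrow
\begin{cases}\sqrt2\,s,&s<1,\\ 2,&s>1.\end{cases}
\]
\end{theorem}

Linear growth followed by a jump to $2$ is the pattern reported in the experiments of~\cite{L22}. The theorem also shows that the rate $\sigma\sqrt{d/n}$ displayed in \cite[Theorem 3.1]{L22} must be read as $\sigma(\sqrt d+\sqrt{\log n})/\sqrt n$, which is the rate proved there.

\subsection{The sketch of proof: leaving out a set of vertices}\label{s:setup}
After conjugating $A_G$, we may assume $G_i=I$. Consider \eqref{pm}. Put $m=d-1$, and let $\rho(P)$ be the restriction of $P$ to $\mathbf 1^\perp\cong\RR^m$. For uniform $P$, Schur's orthogonality relations give, in an orthonormal basis,
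\begin{equation}\label{schur}
\E\rho(P)=0,\qquad \E\,\rho(P)_{ab}\,\rho(P)_{a'b'}=m^{-1}1_{\{a=a',\,b=b'\}}.
\end{equation}
These are the first two moments of an $m\times m$ matrix $\Gamma$ with independent $N(0,1/m)$ entries.

The matrix $A_G$ is the direct sum of the $n\times n$ all-ones matrix and $[\rho(G_{ij})]$. The top $m$ eigenvalues of the latter lie in $[1,n]$, by interlacing. Its eigenvalue $n$ has multiplicity at most $m$, since such an eigenvector is determined by one block. So, in a suitable basis of the eigenspace, each block of $\Phi$ has the form $1\oplus\Phi_i$. The first summand does not affect rounding, and we drop it. From now on, $(\Phi,\Lambda)$ are the top $m$ eigenpairs of
\[
A=\theta VV^\top+W,\qquad \theta=p\sqrt n,\qquad V=Z/\sqrt n,\qquad Z^\top=[I_m,\dots,I_m],
\]
where $W_{ii}=0$ and $W_{ij}=n^{-1/2}(\rho(G_{ij})-pI)$. We also use the pure noise matrix with $W^\circ_{ii}=0$ and $W^\circ_{ij}=n^{-1/2}\rho(P_{ij})$. Their block rows are $W_i$ and $W_i^\circ$. Put $K=Z^\top\Phi/n$ and $Q=\PP(K)$. For $\theta>1$, put
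\[
\alpha=\sqrt{1-\theta^{-2}},\qquad z=\theta+\theta^{-1},\qquad Y=\alpha\theta(z-W)^{-1}Z,\qquad \tau=\alpha\theta\sqrt m.
\]

We extend the leave-one-out argument of~\cite{AFWZ20,L22} to show that the blocks $\Phi_iQ^\top$ behave like independent copies of $\alpha I+\Gamma/\theta$. A given transposition beats the identity with probability about $e^{-\tau^2/2}$, and $\tau^2=2\log n$ is the equation $p=p_*$. For $d$ too large for matrix concentration, we transfer estimates from a smaller dimension through the free group. For $\theta\le1$ there is no spectral gap, and we use instead the scarcity of eigenvalues near the spectral edge.

\section{Proofs}\label{s:proof}
\subsection{Proof of the recovery guarantees}
We first state the supporting results. Put $\delta=n^{-1/16}$.

\begin{theorem}[Key theorem]\label{t:key}
Let $\zeta=n^{-o(1)}$ with $\zeta\le1$. In (i)--(iii), assume $p\le n^{-1/8}$.
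\begin{enumerate}
\item[(i)] If $\theta\ge1+\zeta$, then $\|\Lambda-zI\|\prec\theta\delta$, $\ \|K-\alpha Q\|\prec\delta$, $\ \|\Phi-YQ\|_\infty\prec\delta$ and $\|Y\|_\infty\prec1$.
\item[(ii)] Suppose also that $d$ is moderate. Fix $S\subset[n]$ with $|S|\le n^{1-c}$ for a constant $c>0$. There is $M\in\RR^{nm\times m}$, depending only on the edges disjoint from $S$ and vanishing on $S$, such that $M^\top M=nI$, $\|M\|_\infty\prec1$, and
\[
Y_i=\alpha I+\theta^{-1}W_i^\circ M+O_\prec\big(\delta+\sqrt{|S|/n}\big),\qquad i\in S.
\]
\item[(iii)] If $\theta\le1+\zeta$, then w.o.p.\ $\|K\|\lesssim\sqrt\zeta$ and $\|(2-W)\Phi\|\lesssim\sqrt{\zeta n}$.
\item[(iv)] If $p>n^{-1/8}$, then $\|\Phi-ZQ\|_\infty\prec n^{-1/4}$.
\end{enumerate}
\end{theorem}

For deterministic $M$ with $M^\top M=nI$ and independent uniform permutations $P_j$, put
\[
\Xi=n^{-1/2}\sum_j\rho(P_j)M_j,\qquad \omega(M)=n^{-3/2}\sum_j\|M_j\|^3.
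\]

\begin{lemma}[Comparison of tails]\label{l:comp}
Let $F$ be a real function of a matrix whose first three derivatives are bounded by $D\ge1$ with respect to the operator norm. Let $\lambda\ge1$ and $(\lambda D)^3\omega(M)=o(1)$. Then, for large $n$, all $x$ and all $u>0$,
\[
\Pr(F(\Xi)\ge x)\le3\Pr(F(\Gamma)\ge x-u)+3e^{-\lambda u}.
\]
The same holds with $\Xi$ and $\Gamma$ exchanged, and for functions of two independent copies.
\end{lemma}

For $0<\eta\le1$, we smooth the polar factor to $\PP_\eta(X)=X(X^\top X+\eta)^{-1/2}$. Since $(1-t)^2\le1-t^2$ on $[0,1]$,
\begin{equation}\label{defect}
\|(\PP(X)-\PP_\eta(X))^\top x\|^2\le\|x\|^2-\|\PP_\eta(X)^\top x\|^2.
\end{equation}
The $k$th derivative of $\PP_\eta$ is $O_k(\eta^{-k/2})$ in every dimension. To see this, apply the identity $t/\sqrt{t^2+\eta}=\frac2\pi\int_0^\infty\mathrm{Re}\,(t+\mathrm i\sqrt{\eta+s^2})^{-1}ds$ to the symmetric dilation of $X$ and differentiate the resolvent.

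Let $h_a=e_a-\mathbf 1/d$. For an operator $X$ on $\mathbf 1^\perp$, let $|X|_{\max}=\max_{a,b}|h_a^\top Xh_b|\le\|X\|$.

\begin{lemma}[Entrywise bounds]\label{l:entry}
Given $\eps$, there are $\eta,c_0,C_0>0$ with the following property. Let $p\le n^{-1/8}$, $\theta^2\ge1+\eps$ and $m\theta^2\ge C_0$, and put $U_i=\PP_\eta(Y_i)$. There are numbers $\mu\in[c_0,1]$ and $\nu\in[0,\mu^4/100]$ such that, for $i\ne j$,
\[
\Delta_{ij}=\max\big\{|Y_i-\alpha I|_{\max},\ |U_iU_i^\top-(1-\nu)I|_{\max},\ |U_iU_j^\top-\mu^2I|_{\max}\big\}
\]
satisfies $\Pr(\Delta_{ij}\ge r)\le Cd^2e^{-c\eta r^2m\theta^2}+n^{-11}$ for each fixed $r\in(0,1)$ and large $n$.
\end{lemma}

\begin{lemma}[Rounding]\label{l:round}
(a) The unique value of $\rd(X)$ is $I$ if $\|X-I\|<\pi/4$, or if $|X-tI|_{\max}<t/2$ for some $t>0$.

(b) If $\|E\|_{(2)}\le s<1$, then every eigenvalue $e^{\mathrm i\vartheta}$ of $\PP(I+E)$ has $|\vartheta|\le\arcsin(s/\sqrt2)$.
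\end{lemma}
\begin{proof}
(a) Let $P$ move $k$ points. Then $\tr(I-P)=k$, and $I-P$ has $2k$ nonzero entries, all $\pm1$. A cycle of length $l$ contributes $2\cot(\pi/2l)\le4l/\pi$ to $\|I-P\|_*$. Hence either condition gives $\langle X,I-\rho(P)\rangle>0$.

(b) A unit eigenvector $x$ satisfies $1+x^*Ex=e^{\mathrm i\vartheta}x^*|I+E|x$. So $|\vartheta|<\pi/2$ and $|\sin\vartheta|\le|x^*Ex|$. If $\vartheta\ne0$, then $\sqrt2\,\mathrm{Re}\,x$ and $\sqrt2\,\mathrm{Im}\,x$ are orthonormal. In these coordinates,
$4|x^*Ex|^2=(E_{11}+E_{22})^2+(E_{12}-E_{21})^2\le2s^2$.
\end{proof}

Theorem~\ref{t:main}(c) follows from parts (i), (iii) and (iv) of Theorem~\ref{t:key} with $\zeta=1/\log n$. If $p>n^{-1/8}$, part (iv) and Lemma~\ref{l:round} show that both algorithms are exact w.o.p. So the next two proofs assume $p\le n^{-1/8}$.

\begin{proof}[\bf Proof of Theorem~\ref{t:rate}]
The claim is trivial if $i=1$ or $m\theta^2<C_0$. Otherwise take $r=c_0^4/100$ in Lemma~\ref{l:entry}. By Theorem~\ref{t:key}(i), $\PP_\eta(\Phi_j)=U_jQ+o(1)$ for all $j$ w.o.p. If also $\Delta_{i1},\Delta_{1i}<r$, then \eqref{defect} gives
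\[
|\PP(\Phi_i)\PP(\Phi_1)^\top-\mu^2I|_{\max}\le r+2\sqrt{\nu+r}+o(1)\le0.3\mu^2+o(1).
\]
Lemma~\ref{l:round}(a) then gives $\widehat G_i=I$, without a tie. The factor $d^2$ in the failure probability is absorbed by decreasing $c$ and increasing $C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}(a)]
If $d/\log n\to\infty$, Algorithm 1 is exact w.h.p.\ by Theorem~\ref{t:rate}. Then $B=K^\top$ and $\Phi_iB=\alpha Y_i+o(1)$. Lemmas~\ref{l:entry} and~\ref{l:round}(a) show that Algorithm 2 is exact too.

Now let $d=O(\log n)$, and note that $\tau^2\ge2(1+\eps)^2\log n$. Theorem~\ref{t:key}(ii) with $S=\{i\}$ gives, w.o.p.\ for all $i$,
\[
\alpha^{-1}\Phi_iQ^\top=I+E_i+o(1),\qquad E_i=(\alpha\theta)^{-1}W_i^\circ M.
\]
For each $i$, condition on the corresponding $M$, and discard the negligible event $\|M\|_\infty>n^{1/100}$. Apply Lemma~\ref{l:comp} with $\lambda=n^{1/10}$ and $u=n^{-1/20}$. Uniformly in $x\ge0$ and in deterministic $T$ with $\|T\|_F=1$,
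\begin{equation}\label{tail}
\Pr\big(\langle T,E_i\rangle\ge x+o(1)\big)\le3n^{-(1+\eps)^2x^2}+3e^{-n^{1/20}}.
\end{equation}

\emph{Algorithm 2.} Since $dnp^2\ge2\log n$, Theorem~\ref{t:rate} and Markov's inequality show that w.h.p.\ at most $n^{1-c}$ of the $\widehat G_j$ are wrong. Thus $\|B-K^\top\|\le2n^{-c/2}$ and $\alpha^{-2}\Phi_iB=I+E_i+o(1)$. If $P$ moves $k$ points, then $\|I-P\|_F^2=2k$ and $\|I-P\|_*\le2k$. So $P$ can tie with or beat $I$ only if
\[
\Big\langle\frac{\rho(P)-I}{\sqrt{2k}},E_i\Big\rangle\ge(1-o(1))\sqrt{k/2}.
\]
By \eqref{tail}, the total failure probability is at most $3n\sum_{k\ge2}d^kn^{-(1+\eps)k/2}+o(1)=o(1)$.

\emph{Algorithm 1 for $d=o(\log n)$.} The norm $\|E_i\|_{(2)}$ is the maximum of $\langle T,E_i\rangle$ over $T$ of rank at most two with $\|T\|_F=1$. Apply \eqref{tail} on a net of $e^{O_\eps(m)}=n^{o(1)}$ such matrices, as in (A4). W.h.p., $\max_i\|E_i\|_{(2)}\le1-c_\eps$ and $\|E_1\|_{(2)}=o(1)$. Lemma~\ref{l:round}(b) gives
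\[
\|\PP(\Phi_i)\PP(\Phi_1)^\top-I\|\le2\sin(\pi/8)+o(1)<\pi/4,
\]
and Lemma~\ref{l:round}(a) applies.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c:vote}]
Split $\{2,\dots,n\}$ into $O_\eps(1)$ classes, so that the complement $T$ of each class in $[n]$ has $|T|p^2\ge(1+\eps/2)\max\{1,4\log n/d!\}$. Run Algorithm 1 on $T$. For $i\notin T$, output the most frequent of the votes $G_{ij}\widehat G_j$, $j\in T$. For $i=1$, output $I$.

Since $dnp^2\to\infty$, w.h.p.\ only $o(n)$ of the $\widehat G_j$ are wrong. Condition on these estimates. The lead of $I$ over a fixed $P\ne I$ has mean $(1-o(1))|T|p$ and variance at most $|T|(p+2/d!)$. By Bernstein's inequality, the lead is at most $2$ with probability at most
\[
\exp\Big(-(1-o(1))\frac{|T|p^2}{4/d!+4p}\Big)\le n^{-1-\eps/3}.
\]
If $d!\le\log^2n$, sum over $i$ and $P$. Otherwise the left side is below $n^{-10}$. We then sum over $i$ and over the at most $n$ votes that could name the competitor; conditioning on one vote changes the lead by at most $2$.
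\end{proof}

\subsection{Failure below the threshold}
Let $d=n^{o(1)}$, $\ell=d\log n$, $u=\ell^{-4}$ and $v=(e_1-e_2)/\sqrt2$. Let $\mathcal Q$ be either the identity map or $\PP$. The transposition $(1\,2)$ equals $I-2vv^\top$, so a matrix $X$ that rounds uniquely to $I$ has $v^\top Xv>0$. Theorem~\ref{t:main}(b) therefore follows once we show that w.h.p.
\begin{equation}\label{goal}
\text{for every unit }w\in\RR^m\text{ there is an }i\text{ with }v^\top\mathcal Q(\Phi_i)w<0.
\end{equation}
If $\mathcal Q$ is the identity, put $F_w(X)=-v^\top Xw$. If $\mathcal Q=\PP$, take $\eta=u^6$ and put
\[
F_w(X)=-v^\top\PP_\eta(X)w-u^{-1}\big(1-\|\PP_\eta(X)^\top v\|^2\big).
\]
In both cases the first three derivatives of $F_w$ are $O(\ell^{40})$, and $F_w(X)$ is $(1+\|X\|)$-Lipschitz in $w$. By \eqref{defect} and $\sqrt t\le u/4+t/u$,
\begin{equation}\label{margin}
F_w(X)>u/4\quad\Longrightarrow\quad v^\top\mathcal Q(X)w<0.
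\end{equation}

\begin{lemma}\label{l:fail}
Let $0\le\alpha\le1\le\theta\le\log n$ be any numbers, and let $\tau=\alpha\theta\sqrt m$. If $\omega(M)\le\ell^{-140}$, then for large $n$,
\[
\Pr\big(F_w(\alpha I+\Xi/\theta)\ge u/2\big)\ge\tfrac19e^{-\tau^2/2-2\tau}-n^{-2}.
\]
\end{lemma}
\begin{proof}
Let $X=\alpha(I-vv^\top)+\Gamma/\theta$. We claim that $F_w(X)\ge3u/4$ with probability at least $1/2-o(1)$. This is clear when $\mathcal Q$ is the identity.

Let $\mathcal Q=\PP$. The variable $v^\top\PP(X)w$ is symmetric, since $(I-2vv^\top)X$ has the law of $X$. To see that it is rarely small, let $w'$ be the direction of $w+\ell^{-3}g$, where $g$ is an independent standard Gaussian vector. W.h.p.\ $\|g\|\le\ell$, and then $w'=Ow$ for an orthogonal $O$ with $\|O-I\|\le2\ell^{-2}$. The Gaussian matrices $X$ and $XO$ are within total variation distance $\theta m\|O-I\|=o(1)$, and $\PP(XO)w=\PP(X)w'$. Hence
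\[
\Pr(|v^\top\PP(X)w|\le u)\le\Pr\big(|v^\top\PP(X)(w+\ell^{-3}g)|\le2u\big)+o(1)\le2u\ell^3+o(1)=o(1).
\]
If $\sigma_{\min}(X)<u$, some column is within $u\sqrt m$ of the span of the others. This has probability at most $m^2\theta u=o(1)$. When $\sigma_{\min}(X)\ge u$ and $v^\top\PP(X)w\le-u$, we have $F_w(X)\ge u-u^2-u^3$. This proves the claim.

The density of $\alpha I+\Gamma/\theta$ relative to the law of $X$ is $e^{\tau\xi-\tau^2/2}$, where $\xi=\theta\sqrt m\,v^\top Xv$ is standard normal. Restricting to $\xi\ge-2$ gives $\Pr(F_w(\alpha I+\Gamma/\theta)\ge3u/4)\ge\frac13e^{-\tau^2/2-2\tau}$. Now apply Lemma~\ref{l:comp} with $\lambda=\ell^6$ and margin $u/4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}(b)]
Put $\beta=\exp(-\sqrt{\log n\log\ell})$ and $\zeta=\beta^{100}$. Then $\beta=n^{-o(1)}$, and $\beta\ell^k\to0$ for every fixed $k$.

\emph{Case 1: $\theta\ge1+\zeta$.} Here $\tau^2\le2(1-\eps)\log n$. Apply Theorem~\ref{t:key}(ii) with $|S|=\lceil n^{1-\eps/4}\rceil$. Given $M$, the matrices $W_i^\circ M$, $i\in S$, are independent copies of $\Xi$, of norm at most $\sqrt n$. For fixed $w$, each satisfies the event of Lemma~\ref{l:fail} with probability at least $n^{-1+\eps/2}$. So the probability that none does is at most $\exp(-n^{\eps/4})$. Take a union bound over a $1/n$-net of at most $(3n)^m$ vectors $w$. All approximation errors are polynomially small in $n$, so \eqref{margin} applies to $\Phi_iQ^\top$ and gives \eqref{goal}.

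\emph{Case 2: $\theta<1+\zeta$.} Put $\gamma=\beta^8$ and $\kappa=\beta^{10}$, and fix $S$ with $|S|=\lceil\kappa n\rceil$. Split
\[
W^\circ=\begin{pmatrix}W^\circ_{SS}&N^\top\\ N&W'\end{pmatrix},\qquad \Phi=\begin{pmatrix}\Phi_S\\ \Phi'\end{pmatrix}.
\]
Let $J$ be the spectral projector of $W'$ on $(2-\gamma,\infty)$. Let $T$ be the inverse of $2-W'$ on $\ker J$, extended by zero, and put $t=\tr T/(nm)$. Then $0\preceq T\preceq\gamma^{-1}I$. Apply Lemmas~\ref{l:norm} and~\ref{l:law} below to the two diagonal blocks, which are rescaled copies of $W^\circ$. W.h.p.,
\begin{equation}\label{edge}
\|W^\circ_{SS}\|\lesssim\sqrt\kappa,\qquad \max_j\|J_{jj}\|\lesssim\gamma^{3/2},\qquad \mathrm{rank}\,J\lesssim\gamma^{3/2}nm,\qquad t\le1+o(1).
\end{equation}
Here we used that the semicircle law gives mass $O(\gamma^{3/2})$ to $[2-2\gamma,2]$ and integrates $(2-x)^{-1}$ to one.

Condition on $W'$. For a unit vector $x$, \eqref{schur} gives $\E Nxx^\top N^\top=I/(nm)$. Both $\|T^{1/2}Nx\|$ and $\|JNx\|$ are convex functions of the independent blocks of $N$, whose ranges have Frobenius diameter at most $2\sqrt{m/n}$. Their Lipschitz constants are $\gamma^{-1/2}$ and $1$. By (A3) and a net of size $9^{m|S|}$, w.h.p.
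\[
\|N^\top TN-tI\|\lesssim m\sqrt{\kappa/\gamma}=m\beta,\qquad \|JN\|\lesssim m\sqrt\kappa .
\]
In particular, $\|TN\|\lesssim\gamma^{-1/2}$.

By Theorem~\ref{t:key}(iii) and \eqref{bern} below, $\|(2-W^\circ)\Phi\|\lesssim\beta^{50}\sqrt n$. The two block rows of this relation give
\begin{align*}
\Phi'&=J\Phi'+TN\Phi_S+O(\beta^{42}\sqrt n),\\
(2-W^\circ_{SS}-N^\top TN)\Phi_S&=N^\top J\Phi'+O(\beta^{42}\sqrt n).
\end{align*}
The matrix in parentheses is $(2-t)I+O(m\beta)$. Hence $\|\Phi_S\|\lesssim m\sqrt{\kappa n}$, and then $\|\Phi'-J\Phi'\|\lesssim m\beta\sqrt n$. So $M=\sqrt n\,\PP(J\Phi')$ has its columns in the range of $J$ and lies within $O(m\beta\sqrt n)$ of $J\Phi'$. It follows that $\|(2-t)\Phi_S-N^\top M\|_F^2\lesssim m^5\beta^2|S|$. For all but $o(|S|)$ indices $i\in S$, therefore,
\begin{equation}\label{most}
\|(2-t)\Phi_i-(N^\top M)_i\|\le\sqrt\beta.
\end{equation}

This $M$ depends on $N$, so we need a bound that is uniform in $M$. Consider all $M$ with $JM=M$ and $M^\top M=nI$. By \eqref{edge}, each has $\omega(M)\le m\|M\|_\infty/\sqrt n\lesssim m\gamma^{3/4}$. Fix such an $M$ and a unit $w$, and use Lemma~\ref{l:fail} with $\alpha=0$ and $\theta=1$. Except with probability $e^{-c|S|}$, at least $|S|/20$ indices satisfy $F_w((N^\top M)_i)\ge u/2$. A $1/n$-net of the pairs $(M,w)$ has logarithmic size
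\[
O(m^2\gamma^{3/2}n\log n)=O(m^2\beta^2|S|\log n)=o(|S|).
\]
Thus w.h.p.\ every pair has at least $|S|/20$ indices with $F_w((N^\top M)_i)\ge u/3$. For $M=\sqrt n\,\PP(J\Phi')$, one of these indices satisfies \eqref{most}. Then $F_w((2-t)\Phi_i)>u/4$, and \eqref{margin} gives \eqref{goal}.
\end{proof}

\subsection{Proof of the key theorem}
\underline{\bf Roadmap}: Lemmas~\ref{l:norm} and~\ref{l:law} describe the spectrum of the noise. Lemma~\ref{l:transfer} removes the restriction on $d$. Together they yield the moment bounds of Lemma~\ref{l:mom}, which we sum in a Neumann series.

Suppose $d$ is moderate and $M\in\RR^{nm\times m}$ is independent of the edges at $i$. The matrix Bernstein inequality (A1) gives
\begin{equation}\label{bern}
\|W_i^\circ M\|\prec n^{-1/2}\|M\|,\qquad \|(W_i-W_i^\circ)M\|\prec\delta_p\|M\|_\infty,\qquad \|W-W^\circ\|\prec\delta_p,
\end{equation}
where $\delta_p=\sqrt p+n^{-1/2}$. For the first bound, \eqref{schur} shows that the two variance matrices are at most $M^\top M/n$ and $\|M\|_F^2I/(nm)$. For the others, the blocks of $W-W^\circ$ are centered, with norm at most $2/\sqrt n$ and mean squared norm at most $5p/n$.

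Let $\mathbb F$ be the free group with generators $g_{ij}=g_{ji}^{-1}$, $i<j$. Once the $X_{ij}$ are given, each $W_{ij}$ is the image under $g_{ij}\mapsto\rho(P_{ij})$ of an element of $\RR[\mathbb F]$ that does not depend on $d$. We write $f_d$ for the image of $f\in\RR[\mathbb F]$.

\begin{lemma}\label{l:norm}
For all $d$ and $p$, we have $\|W\|\le2+O_\prec(\sqrt p+n^{-1/7})$. The case $p=0$ covers $W^\circ$.
\end{lemma}
\begin{proof}
Let $d$ be moderate and $q=\lfloor n^{1/7}\rfloor$. Expand $\E\tr(W^\circ)^{2q}$ over closed walks. A walk that uses some edge exactly once contributes zero. Any other walk contributes at most $mn^{-q}$. By (A2), the sum is at most $2mn4^q$. Markov's inequality and \eqref{bern} give the claim.

Let $d\ge e^{\log^2n}$, and condition on the $X_{ij}$. By (A6), w.o.p.\ $\|W\|$ exceeds its norm in the regular representation of $\mathbb F$ by at most $1/n$. In that representation, the corrupted edges give $n^{-1/2}$ times the adjacency operator of a forest with degrees below $n$, which has norm at most $2$. The rest is the scalar matrix with off-diagonal entries $n^{-1/2}(X_{ij}-p)$, which is $O_\prec(\delta_p)$ by (A1).
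\end{proof}

Let $\mathrm{sc}$ be the semicircle law on $[-2,2]$, with moments $c_k$. Its transform $g(z)=\int(z-x)^{-1}\mathrm{sc}(dx)$ satisfies $g+1/g=z$.

\begin{lemma}\label{l:law}
Let $d$ be moderate, and let $f$ be $1$-Lipschitz with support in $[-3,3]$. Then $f(W^\circ)_{ii}$ and $V^\top f(W^\circ)V$ both equal $(\int f\,d\mathrm{sc})I+O_\prec(n^{-1/8})$.
\end{lemma}
\begin{proof}
Let $\xi$ be a column of independent blocks $n^{-1/2}\rho(P_j)$, and let $H$ be a complex matrix independent of $\xi$. We first show that
\begin{equation}\label{quad}
\xi^\top H\xi=\frac{\tr H}{nm}I+O_\prec(n^{-1/2}\|H\|).
\end{equation}
For the diagonal blocks of $H$, use \eqref{schur} and (A1). The remaining sum is the average of $4\xi_T^\top H_{T,T^c}\xi_{T^c}$ over all $T\subset[n]$. Each term is $O_\prec(n^{-1/2}\|H\|)$, as in \eqref{bern}, and never exceeds $4\|H\|$. Markov's inequality, applied to the fraction of exceptional $T$, gives \eqref{quad}.

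In this proof, let $z=x+\mathrm iy$ with $|x|\le3$ and $y=n^{-1/8}$. Put $R=(z-W^\circ)^{-1}$ and $s=\tr R/(nm)$. Deleting vertex $i$ changes $s$ by $O(1/(ny))$, by interlacing. Schur's complement formula and \eqref{quad} give
\[
(z-s)R_{ii}=I+O_\prec(n^{-1/2}y^{-2}).
\]
Taking traces, $(s-g)(s-1/g)\prec n^{-1/2}y^{-2}$. Since $\mathrm{Im}\,s<0$ and $\mathrm{Im}(1/g)\ge y$, both $|s-1/g|$ and $|z-s|$ are at least $y$. So $s-g$ and $R_{ii}-gI$ are $O_\prec(n^{-1/2}y^{-3})=O_\prec(n^{-1/8})$.

The law of $W^\circ$ is invariant under conjugation by $\mathrm{diag}(\rho(P_j))$. Hence \eqref{quad} also gives $V^\top RV=gI+O_\prec(n^{-1/8})$. A polynomial grid makes these bounds uniform in $x$. Integrate their imaginary parts against $-f(x)/\pi$. This proves the claim for the Poisson smoothing of $f$ at scale $y$, which is uniformly within $O(y\log(1/y))$ of $f$.
\end{proof}

\begin{lemma}[Transfer between dimensions]\label{l:transfer}
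Let $\log^2n\le L=n^{o(1)}$ and $d\ge d_*=\lceil e^{L^2}\rceil$. Let $f\in\RR[\mathbb F]$ be independent of the permutations and supported on words of length at most $L$, with $\|f\|_{\ell^1}\le e^L$. Then
\[
\|f_d\|\prec\|f_{d_*}\|+1/n,\qquad |f_d|_{\max}\prec|f_{d_*}|_{\max}+1/n.
\]
\end{lemma}
\begin{proof}
Consider the Schreier graph of the permutations on $[d]$. Exploring the ball of radius $L$ around a point exposes at most $k=n^{2L+2}$ edges. Each closes a cycle with conditional probability $O(k/d)$. So w.o.p.\ the ball around the point $1$ is a tree. Also, except with probability $O(k^4/d)$, no ball contains two cycles.

Use the first fact in dimension $d_*$. There the first column of the $d_*\times d_*$ matrix $f(P)$ lists the coefficients of $f$. Therefore
\[
\|f\|_{\ell^2}\le\|f_{d_*}\|+e^L/\sqrt{d_*},\qquad \|f\|_{\ell^\infty}\le|f_{d_*}|_{\max}+e^L/d_*.
\]
By (A5), and (A6) applied to the symmetric dilation, $\|f_d\|\le(L+1)^{3/2}\|f\|_{\ell^2}+1/n$ w.o.p. In a graph with at most one cycle, two points are joined by at most two nonbacktracking paths of each length. Hence at most $2L+1$ words contribute to each entry of $f(P)$ in dimension $d$. This gives $|f_d|_{\max}\le(2L+1)\|f\|_{\ell^\infty}+e^L/d$.
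\end{proof}

\begin{lemma}\label{l:mom}
Let $p\le n^{-1/8}$ and $k_0=n^{o(1)}$. For all $d$, uniformly in $k\le k_0$ and in $i$,
\[
\|(W^k)_{ii}-c_kI\|+\|V^\top W^kV-c_kI\|\prec2^k\delta,\qquad \|W^kZ\|_\infty\prec2^k.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:transfer} with $L=(k_0+1)\log^2n$, it suffices to treat moderate $d$. Lemma~\ref{l:norm} and \eqref{bern} give $\|W\|^k\prec2^k$ and $\|W^k-(W^\circ)^k\|\prec2^k\delta$. The first bound now follows from Lemma~\ref{l:law}, applied to an $O(k+1)$-Lipschitz function that equals $(x/2)^k$ for $|x|\le2+\delta$.

For the second bound, let $I_S$ project onto the blocks in $S$, and put $Z_k^S=(I_{S^c}W)^kI_{S^c}Z$. This matrix depends only on edges disjoint from $S$. Splitting walks at their first visit to $S$, or at their last visit to $i$, gives
\begin{align}
W^kZ-Z_k^S&=\sum_{l=0}^k(I_{S^c}W)^lI_SW^{k-l}Z,\label{first}\\
(W^kZ)_i&=(W^k)_{ii}+\sum_{l=0}^{k-1}(W^l)_{ii}W_iZ^{\{i\}}_{k-l-1}.\label{last}
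\end{align}
Let $\psi=\max_{k\le k_0}2^{-k}\|W^kZ\|_\infty$. By \eqref{first}, $\|Z_k^{\{i\}}\|_\infty\prec2^k\psi$. By \eqref{bern}, $\|W_iZ_k^{\{i\}}\|\prec2^k(1+\delta\psi)$. Then \eqref{last} gives $\psi\prec1+\delta\psi$, so $\psi\prec1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:key}]
(i) Put $R=(z-W)^{-1}$ and $k_0=\lceil\zeta^{-2}\log^2n\rceil$. Since $1-2/z\ge\zeta^2/5$, w.o.p.\ $\|W\|/z\le1-\zeta^2/6$. So in each series below, the terms beyond $k_0$ sum to less than any fixed power of $1/n$. We have $g(z)=1/\theta$, $-g'(z)=(\alpha\theta)^{-2}$ and $\alpha^{-1}=n^{o(1)}$. Summing Lemma~\ref{l:mom} gives $\|Y\|_\infty\prec1$ and shows that
\begin{equation}\label{res}
\theta R_{ii},\quad \theta V^\top RV,\quad Y^\top Y/n\quad\text{all equal}\quad I+O_\prec(\delta).
\end{equation}
Consequently
\[
(A-z)Y=\alpha\theta Z(\theta V^\top RV-I)=O_\prec(\theta\delta\sqrt n).
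\]
So $A$ has $m$ eigenvalues within $O_\prec(\theta\delta)$ of $z$. They are the top $m$, because $\lambda_{m+1}(A)\le\|W\|$. Iterating $\Phi\Lambda=\theta ZK+W\Phi$ yields
\[
\Phi=\theta\sum_{k\ge0}W^kZK\Lambda^{-k-1}.
\]
For $k\le k_0$, we have $\|\Lambda^{-k-1}-z^{-k-1}I\|\prec\delta z^{-k-1}$. Lemma~\ref{l:mom} therefore gives $\|\Phi-\alpha^{-1}YK\|_\infty\prec\delta$. Now $\Phi^\top\Phi=nI$ and \eqref{res} imply $K^\top K=\alpha^2I+O_\prec(\delta)$, and (i) follows.

(ii) Put $M^S=\alpha\theta\sum_{k\le k_0}z^{-k-1}Z_k^S$. Lemma~\ref{l:mom}, applied on the vertex set $S^c$, gives $\|M^S\|_\infty\prec1$. By \eqref{first}, $\|M^S-Y\|\prec\sqrt{|S|}$. Summing \eqref{last} over $k$ gives
\[
Y_i=\theta R_{ii}\big(\alpha I+\theta^{-1}W_iM^{\{i\}}\big)+O_\prec(1/n).
\]
For $i\in S$, both $M^{\{i\}}$ and $M^S$ are independent of the edges at $i$. So \eqref{bern} gives $\|W_i^\circ M^S\|\prec1$ and
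\[
\|W_iM^{\{i\}}-W_i^\circ M^S\|\le\|(W_i-W_i^\circ)M^{\{i\}}\|+\|W_i^\circ(M^{\{i\}}-M^S)\|\prec\delta+\sqrt{|S|/n}.
\]
Take $M=\sqrt n\,\PP(M^S)$, chosen to vanish on $S$. By \eqref{res}, $M=M^S(I+O_\prec(\delta+\sqrt{|S|/n}))$ and $\theta R_{ii}=I+O_\prec(\delta)$. This proves (ii).

(iii) The proof of (i) did not use the relation between $\theta$ and $p$. So it applies to $W+\theta'VV^\top$ for other values $\theta'$. For $\theta'=1+\zeta^2$, the compression of $W$ to the top eigenspace is $\Lambda'-\theta'K'^\top K'=(2/\theta')I+O_\prec(\delta)$. Hence $\lambda_m(A)\ge\lambda_m(W)\ge2-3\zeta^2$ w.o.p. For $\theta'=1+2\zeta$, we get $A+\zeta VV^\top\preceq(2+5\zeta^2)I$ w.o.p. Therefore $\|\Lambda-2I\|\le5\zeta^2$ and $\|K\|^2\le8\zeta$. Finally, $(2-W)\Phi=\Phi(2-\Lambda)+\theta ZK$.

(iv) We have $\|W\|\prec1$ by Lemma~\ref{l:norm}, and $\|WZ\|_\infty\prec1$ by \eqref{bern} and Lemma~\ref{l:transfer}. The Weyl and Davis--Kahan inequalities give $\|\Lambda-\theta I\|\prec1$ and $\|\Phi-ZQ\|\prec\sqrt n/\theta$. Insert these in
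\[
\Phi_i\Lambda=\theta K+(WZ)_iQ+W_i(\Phi-ZQ).
\]
Since $\theta>n^{3/8}$, we obtain $\|\Phi_i-Q\|\prec\theta^{-1}+\sqrt n\,\theta^{-2}\le2n^{-1/4}$.
\end{proof}

\subsection{Comparison with a Gaussian block}
\begin{proof}[\bf Proof of Lemma~\ref{l:comp}]
We use Lindeberg's replacement method with a relative error. Let $H=(1+e^{-\lambda(F-x)})^{-1}$. Then $\log H$ is $\lambda D$-Lipschitz, and the third derivative of $H$ is $O((\lambda D)^3H)$.

Replace the $\rho(P_j)$, one at a time, by independent copies $\Gamma_j$ of $\Gamma$. At step $j$, let $T$ be the sum of the other terms, and put $a_j=\lambda D\|M_j\|/\sqrt n\le1$. The Taylor expansions at $T$ agree in expectation up to order two, by \eqref{schur}. Since $\E\|\Gamma\|^3e^{\|\Gamma\|}=O(1)$ uniformly in $m$, the step changes $\E H$ by $O(a_j^3)\E H(T)$. By the Lipschitz bound, $\E H(T)$ is within a constant factor of the current value of $\E H$.

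The final sum has the law of $\Gamma$, because $M^\top M=nI$. As $\sum_ja_j^3=o(1)$, we get $\E H(\Xi)=(1+o(1))\E H(\Gamma)$. Conclude from $\frac12 1_{\{F\ge x\}}\le H\le1_{\{F\ge x-u\}}+e^{-\lambda u}$. For two copies, replace the terms of each in turn.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:entry}]
\emph{Step 1: the constants.} Let $X=\alpha I+\Gamma/\theta$. By invariance under conjugation, there are scalars $\mu_0,\mu,\nu$ with
\[
\E\PP(X)=\mu_0I,\qquad \E\PP_\eta(X)=\mu I,\qquad \E\PP_\eta(X)\PP_\eta(X)^\top=(1-\nu)I.
\]
By \eqref{defect}, $|\mu-\mu_0|\le\sqrt\nu$. Also $\alpha^2\ge\eps/2$. It therefore suffices to show that $\mu_0\ge\alpha/70$, and that $\nu$ can be made arbitrarily small by the choice of $\eta$ and $C_0$.

For $m=1$, we have $\mu_0=\Pr(|\Gamma|<\alpha\theta)\ge\alpha/2$. For $m\ge2$, let $O=\PP(\Gamma)$, which is Haar distributed. Put
\[
T=(1-s^2)\,O\big(I+s(O^\top-O)/2\big),\qquad s=\alpha/10.
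\]
Then $\|T\|\le1$ and $\langle T,\Gamma\rangle=(1-s^2)\|\Gamma\|_*$. Since $\E\tr O^2=1$, we also have $\E\tr T=(1-s^2)s(m-1)/2$. Now
\[
\alpha\tr\PP(X)\ge\|X\|_*-\|\Gamma\|_*/\theta\ge\langle T,X\rangle-\|\Gamma\|_*/\theta\ge\alpha\tr T-s^2\|\Gamma\|_*.
\]
As $\E\|\Gamma\|_*\le m$, this gives $\alpha\mu_0\ge\alpha s(1-s^2)/4-s^2\ge\alpha^2/70$.

For $t\le\alpha/2$, let $N_t$ count the singular values of $X$ below $t$. Then $\nu\le\eta/t^2+\E N_t/m$. Mirsky's inequality gives $\E N_t/m\le4/(\alpha\theta)^2$. For a second bound, delete $k\ge2$ columns of $X$ to obtain $X'$. The distance from a column of $X'$ to the span of the others has inverse second moment at most $m\theta^2/(k-1)$. By interlacing,
\[
\E N_t\le k+t^2\,\E\tr(X'^\top X')^{-1}\le k+\frac{t^2m^2\theta^2}{k-1}.
\]
Taking $k=2+\lfloor tm\theta\rfloor$ gives $\E N_t/m\le2/m+2t\theta$, which is trivially true if $k\ge m$. Use the first bound when $\theta$ exceeds a large constant. Otherwise $m$ is large, since $m\theta^2\ge C_0$, and we use the second bound with small $t$. Then choose $\eta$ much smaller than $t^2$.

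\emph{Step 2: moderate $d$.} Apply Theorem~\ref{t:key}(ii) with $S=\{i,j\}$. Up to $O_\prec(\delta)$, each of the $3d^2$ entries in $\Delta_{ij}$ becomes a function of two independent copies of $\Xi$, with derivatives $O_\eta(1)$. For Gaussian inputs, this function has mean zero and is $O(\eta^{-1/2}\theta^{-1})$-Lipschitz. Combine Gaussian concentration with Lemma~\ref{l:comp}, taking $\lambda=n^{1/10}$ and $u=n^{-1/20}$. This proves the stated bound, with $n^{-20}$ in place of $n^{-11}$, for all $r\ge n^{-1/30}$.

\emph{Step 3: all $d$.} Theorem~\ref{t:key}(i) holds along every sequence $d(n)$. So there is $y=n^{o(1)}$, $y\ge1$, such that $\Pr(\|Y\|_\infty>y)\le n^{-20}$ for all $d$. Truncate the Neumann series of $Y$ after $\log^2n$ terms. Truncate the Taylor series of $(x+\eta)^{-1/2}$ about $x=y^2$ after $y^2\log^2n$ terms, and use it on $[0,y^2]$.

Given the $X_{ij}$, this approximates $Y_i$, $U_iU_i^\top$ and $U_iU_j^\top$ by images of elements of $\RR[\mathbb F]$ that do not depend on $d$. The errors are at most $1/n$, except with probability $2n^{-20}$. These elements satisfy the hypotheses of Lemma~\ref{l:transfer} for some $L=n^{o(1)}$.

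The resulting $d_*$ is moderate, so Step 2 covers $d\le d_*$. For $d>d_*$, take the values of $\mu$ and $\nu$ from dimension $d_*$, and use the same $X_{ij}$ in both dimensions. Step 2 gives $\Delta_{ij}\le n^{-1/30}$ in dimension $d_*$. Lemma~\ref{l:transfer} then gives $\Delta_{ij}\le n^{-1/40}$ in dimension $d$, except with probability $O(n^{-20})$.
\end{proof}

\subsection{Orthogonal synchronization under Gaussian noise}
\begin{proof}[\bf Proof of Theorem~\ref{t:od}]
Here the blocks are $d\times d$, $G=Z$, and $W$ is the GOE matrix. Put $\theta=\sqrt{n/d}/\sigma$, so that $\theta\asymp\sqrt{\log n/d}\to\infty$. Define $K$ and $Q$ as before, and let $J=I-ZZ^\top/n$. W.h.p.\ $\|\sigma W\|\le3n/\theta$. Hence the top eigenpairs of $A_G$ satisfy $\|\Lambda-nI\|\lesssim n/\theta$ and $\|\Phi-ZQ\|\lesssim\sqrt n/\theta$. From $J\Phi\Lambda=\sigma JW\Phi$ we obtain
\[
\Phi Q^\top=ZKQ^\top+\frac\sigma nJWZ+\Omega,\qquad J\Omega=\Omega,\qquad \|\Omega\|\lesssim\sqrt n/\theta^2.
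\]
The law of $\Omega$ is invariant under orthogonal maps that fix $Z$. A uniform orthonormal $d$-frame in the range of $J$ has all its blocks of norm $O(\sqrt{\log n/(nd)})$ w.h.p. So $\|\Omega\|_\infty\lesssim1/\theta$ w.h.p. Also $JWZ/\sqrt n$ has the law of $Jg$, where $g$ is a standard Gaussian $nd\times d$ matrix. Uniformly in $i$, therefore,
\[
\Phi_iQ^\top=I+E_i+o(1),\qquad E_i=\frac{s\,g_i}{\sqrt{2\log n}},
\]
with independent standard Gaussian blocks $g_i$.

Gaussian concentration gives $\max_i\|E_i\|_{(2)}\le s+o(1)$. If $s<1$, Lemma~\ref{l:round}(b) shows that each $\PP(\Phi_i)Q^\top$ turns every vector by an angle at most $\arcsin(s/\sqrt2)+o(1)$. The angles of two such maps add at worst, so the error is at most $\sqrt2s+o(1)$.

For the lower bounds, fix a $2\times2$ matrix $E$ with $\|E\|_F<s$, and pad it with zeros. For each fixed $t>0$, we have $\Pr(\|E_i-E\|\le t)\ge n^{-\|E\|_F^2/s^2-o(1)}$, because the entries outside the corner contribute $o(1)$ w.h.p. So w.h.p.\ some $E_i$ equals $E+o(1)$. If $I+E$ is invertible, (A7) gives $\PP(\Phi_i)Q^\top=\PP(I+E)+o(1)$.

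For $s<1$, let $I_2+E$ be $\cos\vartheta$ times the rotation by $\vartheta$ or by $-\vartheta$. Then $\|E\|_F=\sqrt2\sin\vartheta$, and the two polar factors are at distance $2\sin\vartheta$. Let $\sqrt2\sin\vartheta$ increase to $s$. For $s>1$, take $E=0$ and $E=-s'e_1e_1^\top$ with $1<s'<s$. The corresponding polar factors have opposite determinants. Their ratio has the eigenvalue $-1$, so the error is $2$.
\end{proof}

\section{Conclusion}
The threshold $np_*^2=1+2\log n/(d-1)$ is the sum of two costs. The first separates the signal eigenvalues from the bulk. The second prevents any of the $n$ blocks from preferring a transposition. Besides the two points in Remark~\ref{r:open}, it would be interesting to treat sparse measurement graphs and to extend Theorem~\ref{t:od} to $d\gtrsim\log n$.

\section*{Appendix: important technical ingredients}
Besides standard matrix perturbation inequalities and Gaussian concentration, we use the following results.
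\begin{enumerate}
\item[(A1)] \emph{Matrix Bernstein}~\cite{T12}. Let $T_j$ be independent centered $k\times k$ matrices with $\|T_j\|\le b$. If $\|\sum\E T_jT_j^\top\|$ and $\|\sum\E T_j^\top T_j\|$ are at most $v$, then $\Pr(\|\sum T_j\|\ge t)\le2k\exp(-t^2/(2v+2bt/3))$.
\item[(A2)] \emph{F\"uredi--Koml\'os count}~\cite{FK81}; see also \cite[Section 2.1]{AGZ}. Consider closed walks of length $2q$ on $n$ vertices that visit $t$ vertices and use no edge exactly once. There are none if $t>q+1$, and otherwise at most $n^t4^q(2q)^{6(q+1-t)}$.
\item[(A3)] \emph{Talagrand's inequality}, in the form of~\cite{M04}. Let $F\ge0$ be a convex $1$-Lipschitz function of independent vectors, each ranging over a set of Euclidean diameter at most $b$. Then $\Pr(|F-\mathrm{Med}\,F|\ge t)\le4e^{-t^2/(4b^2)}$. In particular, $\mathrm{Med}\,F=(\E F^2)^{1/2}+O(b)$.
\item[(A4)] \emph{Low-rank nets}~\cite{CP11}. The $m\times m$ matrices of rank at most two and unit Frobenius norm have a $t$-net of size at most $(9/t)^{4m+2}$. The maximum of $\langle T,E\rangle$ over this net is at least $(1-2t)\|E\|_{(2)}$, since a difference of two such matrices splits into two orthogonal parts of rank at most two.
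\item[(A5)] \emph{Haagerup's inequality}~\cite{H79}. If $f\in\RR[\mathbb F]$ is supported on words of length at most $L$, its norm in the regular representation is at most $(L+1)^{3/2}\|f\|_{\ell^2}$.
\item[(A6)] \emph{Strong convergence}~\cite[Theorem 3.9]{CGTV}. Let $f$ be a self-adjoint polynomial of degree $q$ in $r\ge2$ free generators and their inverses. Suppose its coefficients are $k\times k$ matrices whose norms sum to at most $b$. Let $f_d$ be its value at independent uniform $d\times d$ permutation matrices restricted to $\mathbf 1^\perp$, and let $\|f\|_{\rm reg}$ be its norm in the regular representation. For $0<t<b$,
\[
\Pr\big(\|f_d\|>\|f\|_{\rm reg}+t\big)\lesssim\frac kd\Big(\frac{bq\log r}{t}\Big)^8\log\frac{eb}t.
\]
\item[(A7)] \emph{Polar factors}~\cite{Li95}. For invertible $X$ and $X'$, we have $\|\PP(X)-\PP(X')\|\le2\|X-X'\|/(\sigma_{\min}(X)+\sigma_{\min}(X'))$.
\end{enumerate}

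\end{document}
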